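# Complete Magnus loop amplitudes from ordered trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magnus amplitudes are the matrix elements of the operator $N$ defined by $S=e^{iN}$. At one loop they are phase-space integrals of forward limits of trees. At $L\geq2$ loops this has been known only for the part with $L$ Hadamard cuts, and a new zero-cut sector has been needed as input at every even loop order. We show that trees suffice once their legs are ordered. For any polynomial scalar interaction, the complete $L$-loop Magnus amplitude is an integral, over exactly $L$ on-shell momenta, of a shuffle sum of colour-ordered tree-level Magnus amplitudes. No planar limit is taken. The formula follows from an identity for Wick contractions of nested commutators, which also expresses every loop-level Murua coefficient as a signed sum of tree-level ones. A counterexample shows that unordered trees cannot replace ordered ones for general Hamiltonians. Finally, using a mass regulator, we sum the singular forward limits caused by self-energy insertions and find that they renormalise the mass and residue of the cut line.

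## 1 Introduction

Writing the $S$-matrix as $S=e^{iN}$ turns unitarity into the hermiticity of $N$, and gives direct access to classical observables [1]. The perturbative expansion of $N$ is the Magnus series [2], built from nested commutators of the interaction Hamiltonian. Its tree diagrams contain retarded and advanced propagators, weighted by rational numbers called Murua coefficients [3, 4].

Brandhuber, Brown, Pichini, Travaglini and Vives Matasan [5] developed this expansion in relativistic field theory; a phase-space treatment was given in [6]. Loop diagrams also contain the Hadamard function, or cut, and the $L$-loop amplitude splits into sectors $\mathcal A^{(L,C)}$ with $C=L,L-2,\dots$ cuts. The central result of [5] is that a forward limit raises $L$ and $C$ by one. Trees therefore determine the whole one-loop amplitude and all the sectors $\mathcal A^{(L,L)}$. The other sectors descend from $\mathcal A^{(2,0)},\mathcal A^{(4,0)},\dots$, which had to be computed separately.

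The weights of individual loop diagrams have since been understood. They obey recursions [7], have closed expressions as sums over ordered partitions or permutations of the vertices [8, 9] (see also [10]), and are fixed by causality [11]. They can also be attached to integrands obtained from generalised unitarity [12]. To our knowledge, none of these works obtains the sectors with $C<L$ from forward limits of a tree amplitude.

Our goal is to do so at every loop order. We will find that

$$
\mathcal A^{(L)}(p_1,\dots,p_k)=\frac1{L!}\int\prod_{a=1}^L d\Phi(\ell_a)\sum_w A(p_1,w)\,. \tag{1.1}
$$

Here $A$ is the colour-ordered tree-level Magnus amplitude. The sum runs over the orderings $w$ of $p_2,\dots,p_k,\pm\ell_1,\dots,\pm\ell_L$ in which each $\ell_a$ precedes $-\ell_a$. Only tree-level Murua coefficients enter. Symmetrising each pair $\pm\ell_a$ gives the formula of [5] for $\mathcal A^{(L,L)}$, and the antisymmetric parts supply all the other sectors.

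Relations between loops and trees go back to Feynman [13] and include loop–tree duality [14, 15]. The closest antecedent of (1.1) outside the Magnus literature is due to Caron-Huot [16], who expressed retarded functions through exactly $L$ on-shell momenta. He identified the integrand with a physical tree amplitude in planar gauge theories, and argued that this is otherwise impossible beyond two loops. There is no conflict with (1.1), which uses individual orderings rather than their sum.

Our derivation combines two older ideas. One is the Yang–Feldman expansion [17], in which quantum effects reside in the operator ordering of the leaves of a tree. The other is the tour of a spanning tree, used by Bernardi to study the Tutte polynomial [18].

Section 2 sets up the notation, and Section 3 works through two examples. In Section 4 we prove the general identity for a single graph and apply it to Murua coefficients. Section 5 contains the results for amplitudes, Section 6 treats self-energy insertions, and Section 7 concludes. Two appendices complete the derivations.

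## 2 Magnus diagrams and ordered trees

### 2.1 Review of the Magnus expansion

We consider a real scalar of mass $m>0$ with a polynomial interaction,

$$
\mathcal H_I(x)=g(x)\sum_d\frac{\lambda_d}{d!}:\!\phi^d(x)\!:\,. \tag{2.1}
$$

Until Section 6 we keep a smooth switching function $g$ of compact support and a cutoff on spatial momenta. All integrals and forward limits are then finite, and our identities hold for any choice of these regulators.

Expanding the logarithm of the Dyson series gives

$$
iN^{(n)}=\frac{(-i)^n}{n!}\int\prod_{v=1}^n d^4x_v\;\mathcal L_t\,,\qquad
\mathcal L_t=\sum_{r=1}^n\frac{(-1)^{r-1}}{r}\sum_{(B_1,\dots,B_r)}\mathsf T(B_1)\cdots\mathsf T(B_r)\,. \tag{2.2}
$$

The inner sum is over ordered partitions of $\{1,\dots,n\}$ into non-empty blocks. The factor $\mathsf T(B)$ is the time-ordered product of the $\mathcal H_v=\mathcal H_I(x_v)$ with $v\in B$.

For $t_1>\dots>t_n$, $\mathcal L_t$ is the part of $\log(e^{\mathcal H_1}\cdots e^{\mathcal H_n})$ linear in each $\mathcal H_v$. By the Baker–Campbell–Hausdorff theorem it is a Lie polynomial, that is, a combination of iterated commutators. By the Jacobi identity, any such multilinear polynomial is a combination of

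$$
[\mathcal H_{v_n},[\cdots[\mathcal H_{v_2},\mathcal H_{v_1}]\cdots]]\,, \tag{2.3}
$$

where the innermost label $v_1$ may be fixed at will.

### 2.2 Wick contractions and Murua coefficients

The contraction of two fields is the Wightman function

$$
W_{ij}=\langle0|\phi(x_i)\phi(x_j)|0\rangle=\int d\Phi(\ell)\,e^{-i\ell\cdot(x_i-x_j)}\,,\qquad d\Phi(\ell)=\frac{d^3\ell}{(2\pi)^3\,2E(\vec\ell\,)}\,. \tag{2.4}
$$

In the conventions of [5], the commutator, Hadamard and retarded functions are $i\Delta_{ij}=W_{ij}-W_{ji}$, $\Delta^{(1)}_{ij}=W_{ij}+W_{ji}$ and $i\Delta^R_{ij}=\theta(t_i-t_j)\,i\Delta_{ij}$. Hence

$$
W_{ij}=\tfrac12\big(\Delta^{(1)}_{ij}+i\Delta^R_{ij}-i\Delta^R_{ji}\big)\,. \tag{2.5}
$$

We draw $i\Delta^R_{ij}$ as an arrow $j\to i$, with tail $j$ and head $i$.

Let $G$ be a graph on the vertices $1,\dots,n$. Multiple lines are allowed, but normal ordering excludes lines from a vertex to itself. For a product $w$ containing each $\mathcal H_v$ once, define

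$$
\langle w\rangle_G=\prod_{e\in G}W^e_{ij}\,,
$$

where $i,j$ are the ends of $e$ and $\mathcal H_i$ stands to the left of $\mathcal H_j$ in $w$. We extend this linearly, and treat the two functions $W^e_{ij},W^e_{ji}$ on each line as independent symbols.

By Wick's theorem, the matrix elements of $iN$ are sums over the usual Feynman graphs, with the product of Feynman propagators replaced by

$$
M_G=\langle\mathcal L_t\rangle_G\,. \tag{2.6}
$$

We write $\mathcal A^{(L)}(p_1,\dots,p_k)$ for the sum of the $L$-loop graphs with $k$ external legs. All momenta are incoming, so an outgoing particle has negative energy.

Inserting (2.5) in $M_G$ gives diagrams $\gamma$ in which every line is an arrow or a cut. Diagrams with a closed cycle of arrows vanish. The coefficient of any other diagram is its Murua coefficient $\omega(\gamma)$, normalised as in [5]. For a tree $T$ only arrows occur [4, 5, 8]:

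$$
M_T=\sum_{\text{orientations }\tau\text{ of }T}\omega(\tau)\prod_{(j\to i)\in\tau}i\Delta^R_{ij}\,. \tag{2.7}
$$

Our examples need only a few values. A single arrow has $\omega=\frac12$. A four-vertex path has $\omega=\frac1{12}$ unless all its arrows are aligned. A four-vertex star with all arrows incoming, or all outgoing, has $\omega=0$.

### 2.3 Tours and ordered amplitudes

Each line of $G$ consists of two half-lines. Choose a cyclic order of the half-lines at every vertex. Choose also a root vertex, and a starting point in its cyclic order.

Let $T$ be a spanning tree of $G$. If $G$ has $L$ loops, exactly $L$ lines lie outside $T$. The *tour* of $T$ is the following list of their $2L$ halves.

1. Write down the half-lines at the root, in order.
2. If an entry belongs to a line of $T$, follow that line to its other end. Replace the entry by the remaining half-lines at that vertex, in cyclic order starting after the one by which we arrived.
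3. Repeat until no entry belongs to $T$.

External legs, if present, are listed in the same way. Pictorially, we open the $L$ lines, draw the resulting tree in the plane and walk once around it. For $e\notin T$ we call $e'$ the end that is met first, and $e''$ the other end.

The *ordered tree amplitude* $A(q_1,\dots,q_s)$ is the sum over plane trees whose legs appear in the stated cyclic order. Each tree carries the factor (2.7), a factor $-i\lambda_d\,g(x)/(d-1)!$ for each vertex of valence $d$, and a plane wave for each leg, and is integrated over its vertices. It is the colour-ordered Magnus amplitude of the matrix theory obtained by replacing $\phi^d$ with $\mathrm{Tr}\,\phi^d$. Summing over orderings gives back the scalar amplitude,

$$
\mathcal A^{(0)}(q_1,\dots,q_s)=\sum_{\sigma\in S_{s-1}}A(q_1,q_{\sigma(2)},\dots,q_{\sigma(s)})\,. \tag{2.8}
$$

## 3 Two-vertex examples

For two vertices, $\mathcal L_t=\frac12\,\mathrm{sgn}(t_1-t_2)[\mathcal H_1,\mathcal H_2]$. The tree with a single line $a$ gives

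$$
P^a=\tfrac12\,\mathrm{sgn}(t_1-t_2)\,(W^a_{12}-W^a_{21})=\tfrac12\big(i\Delta^R_{12}+i\Delta^R_{21}\big)\,.
$$

### 3.1 The bubble

With two lines $a,b$, adding and subtracting $W^a_{12}W^b_{21}$ gives

$$
M_{\rm bub}=\tfrac12\,\mathrm{sgn}(t_1-t_2)\big(W^a_{12}W^b_{12}-W^a_{21}W^b_{21}\big)=P^a\,W^b_{21}+W^a_{12}\,P^b\,. \tag{3.1}
$$

There is one term for each spanning tree. On inserting (2.5), the diagrams with two arrows cancel. Those with one cut have the weight $\frac14$ found in [5].

### 3.2 The sunrise

With three lines the difference of products again telescopes:

$$
M_{\rm sun}=P^a\,W^b_{21}W^c_{21}+W^a_{12}\,P^b\,W^c_{21}+W^a_{12}W^b_{12}\,P^c\,. \tag{3.2}
$$

The zero-cut diagram with three arrows $2\to1$ now survives, with weight $\frac12\cdot\frac14(1-1+1)=\frac18$. Yet each term of (3.2) is a tree multiplied by two on-shell functions. The zero-cut sector is encoded in the directions of their energy flow.

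These directions are those of a tour. Take vertex 1 as the root, with order $(a,b,c)$, and give vertex 2 the cyclic order $(c,b,a)$. The tours of the three trees are

$$
c_2\,b_2\,b_1\,c_1\,,\qquad a_1\,a_2\,c_2\,c_1\,,\qquad a_1\,b_1\,b_2\,a_2\,,
$$

where subscripts indicate vertices. In each term of (3.2), every line outside the tree carries $W^e_{e'e''}$.

## 4 From trees to loops

### 4.1 A tree formula for nested commutators

We now show that, for every graph $G$ and every choice of root and cyclic orders,

$$
\boxed{\;M_G=\sum_{T}M_T\prod_{e\notin T}W^e_{e'e''}\;} \tag{4.1}
$$

where $T$ runs over the spanning trees of $G$. We prove this with $\mathcal L_t$ replaced by any multilinear Lie polynomial. By linearity it suffices to consider the commutator (2.3), with $v_1$ the root.

**Auxiliary operators.** Write $\bar h$ for the other half of the line containing $h$. Let $W_{h\bar h}$ be the contraction on that line with $h$ on the left. Introduce a variable $z_h$ for each half-line, and the operators

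$$
\xi_h=\frac{\partial}{\partial z_h}+W_{\bar hh}\,z_{\bar h}
$$

acting on polynomials. With $\langle Y\rangle=(Y\cdot1)|_{z=0}$, they obey

$$
\langle\xi_h\xi_{\bar h}\rangle=W_{h\bar h}\,,\qquad[\xi_h,\xi_{\bar h}]=W_{h\bar h}-W_{\bar hh}=i\Delta_{h\bar h}\,. \tag{4.2}
$$

Operators on different lines act on different variables. The expectation value of a product containing each $\xi_h$ once is therefore a product of one $W$ per line, with its indices ordered as in the product.

Let $X_v$ be the product of the $\xi_h$ at the vertex $v$. Its factors commute, because no line has both ends at $v$. It follows that $\langle w\rangle_G$ is the expectation value of $w$ with each $\mathcal H_v$ replaced by $X_v$.

**One commutator.** Suppose that $\bar h$ is at $v$, where the cyclic order is $(\bar h,h_1,\dots,h_{d-1})$. Since the factors of $X_v$ commute, we may write

$$
[X_v,\xi_h]=i\Delta_{\bar hh}\;\xi_{h_1}\cdots\xi_{h_{d-1}}\,. \tag{4.3}
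$$

If $\bar h$ is not at $v$, the commutator vanishes. Apart from the factor $i\Delta_{\bar hh}$, (4.3) is step 2 in the definition of the tour.

**Nested commutators.** Call a tree $F\subset G$ on the vertices $v_1,\dots,v_j$ *increasing* if each $v_a$ with $2\leq a\leq j$ is joined by exactly one line of $F$ to $\{v_1,\dots,v_{a-1}\}$. Let $c(F)$ be the product of the $i\Delta^e_{v_av_b}$, with $b<a$, over these lines. Let $\xi(F)$ be the product, in tour order, of the $\xi_h$ at $v_1,\dots,v_j$ that do not belong to $F$. We claim that

$$
[X_{v_j},[\cdots[X_{v_2},X_{v_1}]\cdots]]=\sum_{F\text{ increasing}}c(F)\,\xi(F)\,. \tag{4.4}
$$

For $j=1$ both sides equal $X_{v_1}$. To go from $j$ to $j+1$, apply $[X_{v_{j+1}},\,\cdot\,]$ to $\xi(F)$ with the Leibniz rule, without reordering any factors. The factors that contribute are the $\xi_h$ with $\bar h$ at $v_{j+1}$, and there is one for each line from $v_{j+1}$ to an earlier vertex. By (4.3), the line $e$ turns $c(F)\xi(F)$ into $c(F\cup e)\,\xi(F\cup e)$. Each increasing tree on $j+1$ vertices arises exactly once, which proves (4.4).

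Now set $j=n$ and take the expectation value. For the commutator $\mathcal C$ in (2.3) we obtain

$$
\langle\mathcal C\rangle_G=\sum_Tc(T)\prod_{e\notin T}W^e_{e'e''}\,, \tag{4.5}
$$

where $c(T)=0$ if $T$ is not increasing. The factor $c(T)$ makes no reference to the lines outside $T$. Applying (4.5) to the graph $T$ itself thus gives $c(T)=\langle\mathcal C\rangle_T$. This completes the proof of (4.1).

We add three remarks.

**1.** The proof treats the contractions as independent symbols. It therefore covers lines of unequal mass, several bosonic species, and Hamiltonians containing derivatives or canonical momenta.

**2.** The Lie property is essential. For the Dyson product $\mathcal H_1\mathcal H_2$ on the bubble, the right-hand side of (4.1) would contain the spurious term $W^a_{12}W^b_{21}$.

**3.** Auxiliary oscillators on each line, and sums over the orders in which vertices are attached, also appear in [8, 11]. The substitution (4.3) is the cyclic derivative of non-commutative symplectic geometry [19]. The additional step here is to keep the order of the uncontracted operators, which makes the tree-level factor $M_T$ separate out.

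### 4.2 All Murua coefficients from tree level

Let $\gamma$ be an $L$-loop diagram with no closed cycle of arrows. Fix a time ordering compatible with $\gamma$, and insert (2.5) and (2.7) in (4.1). A tree $T$ contributes to $\gamma$ only if all its lines are arrows. Each line outside $T$ gives a factor $\frac12$, with a minus sign if it is an arrow whose tail is met first. If $\nu(T)$ is the number of such arrows, then

$$
\boxed{\;\omega(\gamma)=\frac1{2^L}\sum_{T\subset\,\mathrm{arrows}(\gamma)}(-1)^{\nu(T)}\,\omega(\gamma|_T)\;} \tag{4.6}
$$

where $\gamma|_T$ is the spanning tree $T$ with the arrows of $\gamma$. For $n$ vertices the sum has at most $\binom{n+L-1}{L}$ terms, which is polynomial in $n$ at fixed loop order.

The known selection rules follow at once. If the arrows do not connect all vertices, the sum is empty. Reversing all the chosen orders reverses every tour, so for a diagram with $C$ cuts $\omega=(-1)^{L-C}\omega$. Deleting the cuts leaves $\nu(T)$ unchanged, so $\omega(\gamma)=2^{-C}\omega(\gamma\setminus\text{cuts})$, as conjectured in [5] and proved in [8].

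### 4.3 The two-loop kite

Consider the zero-cut diagram with arrows $2\to1$, $2\to3$, $2\to4$, $1\to3$ and $4\to3$. We root it at vertex 1 and name each half-line by the vertex it leads to. At the vertices $1,2,3,4$ we choose the orders $(2,3)$, $(1,4,3)$, $(1,2,4)$ and $(2,3)$. There are eight spanning trees.

| Lines outside $T$ | Directed tree | $(-1)^{\nu(T)}$ | Tree coefficient |
|---|---|---|---|
| $W_{12}W_{32}$ | $1\to3\leftarrow4\leftarrow2$ | $+$ | $1/12$ |
| $W_{12}W_{24}$ | all arrows into 3 | $-$ | $0$ |
| $W_{12}W_{43}$ | $1\to3\leftarrow2\to4$ | $-$ | $1/12$ |
| $W_{31}W_{32}$ | $1\leftarrow2\to4\to3$ | $+$ | $1/12$ |
| $W_{31}W_{24}$ | $1\leftarrow2\to3\leftarrow4$ | $-$ | $1/12$ |
| $W_{31}W_{43}$ | all arrows out of 2 | $-$ | $0$ |
| $W_{23}W_{24}$ | $2\to1\to3\leftarrow4$ | $+$ | $1/12$ |
| $W_{23}W_{43}$ | $4\leftarrow2\to1\to3$ | $+$ | $1/12$ |

Equation (4.6) gives $\omega=\frac14\cdot\frac2{12}=\frac1{24}$.

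We can check this independently. In $\mathcal L_t$, a product with $d$ descents relative to the time ordering has coefficient $(-1)^d/\big(n\binom{n-1}{d}\big)$ [20]. In the zero-cut sector each line gives $\frac12$, with a minus sign if its ends are out of time order. The time-ordered product contributes $\frac14$. Of the eleven products with one descent, three have a positive sign and eight a negative one, contributing $\frac5{12}$. The reversed products double the sum, so $\omega=2^{-5}\cdot2\,(\frac14+\frac5{12})=\frac1{24}$, as before.

## 5 Complete Magnus amplitudes from forward limits

### 5.1 The all-loop formula

By (2.4), the factor $W^e_{e'e''}$ attaches an on-shell leg of momentum $\ell$ at $e'$ and one of momentum $\bar\ell=-\ell$ at $e''$. We root every graph at the external leg $p_1$. A term of (4.1) is then a plane tree in which, reading from $p_1$, each $\ell_a$ comes before $\bar\ell_a$.

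This condition involves only the order of the legs, and not the shape of the tree. The trees therefore assemble into whole ordered amplitudes. The counting is done in Appendix A, and for every $k\geq1$ and $L\geq0$ it gives

$$
\boxed{\;\mathcal A^{(L)}(p_1,\dots,p_k)=\frac1{L!}\int\prod_{a=1}^Ld\Phi(\ell_a)\;A\big(p_1,\;\mathsf P\sqcup\!\sqcup\,\ell_1\bar\ell_1\sqcup\!\sqcup\cdots\sqcup\!\sqcup\,\ell_L\bar\ell_L\big)\;} \tag{5.1}
$$

with $\mathsf P=p_2\sqcup\!\sqcup\cdots\sqcup\!\sqcup\,p_k$. The shuffle $\sqcup\!\sqcup$ sums over all interleavings that preserve the order within each word, and $A$ is extended linearly. As in [5], normal ordering means that we omit tadpoles, in which $\ell_a$ and $\bar\ell_a$ meet at one vertex. This is the formula announced in (1.1).

As a check of the normalisation, take the bubble in $\phi^3$ theory with $\lambda_3=g=1$. The orderings are $(p_1,p_2,\ell,\bar\ell)$, $(p_1,\ell,p_2,\bar\ell)$ and $(p_1,\ell,\bar\ell,p_2)$. Each channel $p_1\pm\ell$ occurs twice, with vertex factor $(-i/2)^2$. Omitting the momentum-conserving delta function,

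$$
\mathcal A^{(1)}=\frac{(-i)^2}{2}\int d\Phi(\ell)\,\big[P(p_1+\ell)+P(p_1-\ell)\big]\,,\qquad P=\tfrac12(i\Delta^R+i\Delta^A)\,,
$$

in agreement with [5].

To separate the cut sectors, define the combinations of words

$$
\mathsf s_a=\ell_a\bar\ell_a+\bar\ell_a\ell_a\,,\qquad\mathsf c_a=\ell_a\bar\ell_a-\bar\ell_a\ell_a\,.
$$

Exchanging $\ell_a$ and $\bar\ell_a$ reverses the Wightman function on that line. Thus $\mathsf s_a$ produces a cut, while $\mathsf c_a$ produces a difference of two arrows. Substituting $\ell_a\bar\ell_a=\frac12(\mathsf s_a+\mathsf c_a)$ in (5.1) yields

$$
\mathcal A^{(L,C)}=\frac{2^{-L}}{C!\,(L-C)!}\int\prod_{a=1}^Ld\Phi(\ell_a)\;A\big(p_1,\;\mathsf P\sqcup\!\sqcup\,\mathsf s_1\sqcup\!\sqcup\cdots\sqcup\!\sqcup\,\mathsf s_C\sqcup\!\sqcup\,\mathsf c_{C+1}\sqcup\!\sqcup\cdots\sqcup\!\sqcup\,\mathsf c_L\big)\,. \tag{5.2}
$$

For $C=L$ every ordering appears once, and (2.8) gives the unordered tree. Extending each integral to both signs of the energy reproduces the formula of [5], with its prefactor $1/(L!\,4^L)$. For $C=0$ we obtain the sectors that served there as independent input.

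### 5.2 Matrix theories and the planar limit

In the $U(N_c)$ matrix theory the ordered trees are the partial amplitudes of the theory itself. Equation (5.1) then holds at finite $N_c$, provided that each ordering is multiplied by its colour trace and the colour of each forward pair is summed over.

As shown in Appendix A, the coefficient of $N_c^L\,\mathrm{Tr}(T^{a_1}\cdots T^{a_k})$ is

$$
A^{(L)}_{\rm planar}(p_1,\dots,p_k)=\sum_{D_1,\dots,D_k}\int\prod_{a=1}^Ld\Phi(\ell_a)\;A(p_1,D_1,p_2,D_2,\dots,p_k,D_k)\,. \tag{5.3}
$$

The $D_i$ are balanced strings of brackets, possibly empty, with $L$ pairs in total. The $a$-th opening bracket stands for $\ell_a$ and its partner for $\bar\ell_a$. For example, the two-loop four-point planar amplitude is an integral of fourteen eight-point trees, each with coefficient one.

### 5.3 Why the ordering is needed

The derivation of (5.1) also applies to Weyl-ordered polynomial Hamiltonians. In that case tadpoles are kept, since a forward pair at a symmetric vertex gives precisely the self-contraction $\frac12\Delta^{(1)}$. The loop amplitudes then depend on the Hamiltonian only through its ordered trees. We now show that the same statement is false for unordered trees.

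Take one degree of freedom with $[q,p]=i$. Let $H_I=\lambda p^4$ for $0<t<1$, and $H_I=\lambda q^3$ for $1<t<2$. With all products Weyl ordered, $[q^3,p^4]=i(12q^2p^3-6p)$, and hence

$$
N=-\lambda(q^3+p^4)-6\lambda^2q^2p^3+3\lambda^2p+O(\lambda^3)\,.
$$

Let $N_0(q,p)$ be the tree-level series, obtained to all orders in $\lambda$ by replacing commutators with $i$ times Poisson brackets. It lacks the term $3\lambda^2p$, which comes from the zero-cut sunrise.

Now take a second Hamiltonian, $H_I'=-N_0$ for $0<t<1$. It is constant in time, so $N'=N_0$ both at tree level and exactly. The two systems have the same unordered trees at every multiplicity and every order in $\lambda$. Nevertheless

$$
N-N'=3\lambda^2p+O(\lambda^3)\,.
$$

No formula valid for all polynomial Hamiltonians can therefore recover two loops from unordered trees alone. This does not exclude relations that rely on further properties, such as Lorentz invariance.

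## 6 Self-energy insertions on cut lines

When $g\to1$, a propagator separated from an on-shell line by a self-energy sits on its pole. It was proposed in [5] that such terms be discarded, and the justification was left open. Since (4.1) holds for unequal masses, we can regulate these terms and sum them.

Suppose that a loop line joining two distinct vertices $u,v$ is replaced by a chain $e_0,\Sigma_1,e_1,\dots,\Sigma_s,e_s$. The $\Sigma_i$ are proper self-energy subgraphs, whose ordinary Feynman integrals we denote by $-i\Sigma_i(\ell^2)$, with a Lorentz-invariant ultraviolet regulator. We give all lines in the chain distinct masses close to $m$, and set $g=1$ at its vertices. The masses are made equal after the sum over trees.

The singular terms are those in which some $e_j$ lies outside $T$. Appendix B shows that their sum acts as a single on-shell line between $u$ and $v$, with the replacement

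$$
\boxed{\;\delta_+(\ell^2-m^2)\;\longrightarrow\;\frac1{s!}\Big(\frac{\partial}{\partial\mu^2}\Big)^{s}\Big[\delta_+(\ell^2-\mu^2)\prod_{i=1}^s\Sigma_i(\mu^2)\Big]_{\mu^2=m^2}\;} \tag{6.1}
$$

where $\delta_+(\ell^2-\mu^2)=2\pi\,\theta(\ell^0)\,\delta(\ell^2-\mu^2)$. The diagrams in which some $e_j$ is a Hadamard cut, which are those discussed in [5], sum to the same expression with $\theta(\ell^0)$ replaced by $\frac12$. The result is a well-defined distribution, and in general it is not zero.

Now sum over $s$ and over all insertions, and let $\Sigma$ be the full self-energy. Lagrange's formula states, as a formal series, that

$$
\sum_{s\geq0}\frac1{s!}\,\partial_{\mu^2}^{\,s}\big[\Sigma^sf\big]_{\mu^2=m^2}=\frac{f(M^2)}{1-\Sigma'(M^2)}\,,\qquad M^2=m^2+\Sigma(M^2)\,.
$$

The on-shell line therefore becomes

$$
Z\,\delta_+(\ell^2-M^2)\,,\qquad Z=\frac1{1-\Sigma'(M^2)}\,. \tag{6.2}
$$

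Thus the singular terms move the line to the physical mass shell and supply its residue. They cancel precisely when $\Sigma(m^2)=\Sigma'(m^2)=0$. With this regulator, discarding them is justified by on-shell subtraction of the self-energy, and is otherwise incorrect.

Similar mechanisms are known in thermal field theory [21] and in loop–tree duality [22]. What has to be shown in the present case is that the Murua weights do not disturb them.

## 7 Conclusions and outlook

We have extended the forward-limit relation of [5] from the sector with the maximal number of cuts to the complete Magnus amplitude, at every loop order. The additional information needed beyond one loop is the cyclic ordering of the legs of the trees. For a single graph the result is (4.1), for its weights it is (4.6), and for amplitudes it is (5.1).

These are exact identities of the regulated theory. We have not studied the existence of the adiabatic limit at equal masses. In particular, Section 6 uses mass splitting as a prescription, and does not treat external legs or pinches between retarded and advanced propagators on uncut lines.

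Gauge theory is a natural next application, since its ordered trees are very well understood. The identity (4.1) applies to its Hamiltonian diagrams, but a formula involving only physical states will require control of infrared singularities and gauge modes.

## A Symmetry factors and colour

Symmetry factors can be avoided by labelling everything. Regard a vertex $\phi^{d}$ as having $d$ numbered slots. A *pattern* consists of $n$ numbered vertices, an assignment of the labelled external legs to distinct slots, and a pairing of the remaining slots. No two slots of the same vertex may be paired. Wick's theorem applied to (2.2) gives

$$
\mathcal A^{(L)}=\sum_n\frac1{n!}\sum_{\text{patterns}}\int\prod_{v=1}^n\Big[d^4x_v\,g(x_v)\frac{-i\lambda_{d_v}}{d_v!}\Big]\,M_G\prod_{b=1}^ke^{-ip_b\cdot x_{v(b)}}\,, \tag{A.1}
$$

where $v(b)$ is the vertex carrying the leg $b$. Disconnected graphs vanish by (4.1), so the sum is over connected patterns with $L$ loops. The slot numbers give a cyclic order at each vertex, and we start the tour at $p_1$.

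Consider first the tree patterns whose tour lists the legs in a given order. A plane tree with labelled legs has no non-trivial automorphisms. It therefore comes from $n!\prod_vd_v$ patterns, since we may number its vertices freely and choose the first slot at each. This cancels $1/n!$ and turns $1/d_v!$ into $1/(d_v-1)!$. These patterns hence sum to the ordered amplitude $A$.

Now insert (4.1) in (A.1). Number the $L$ lines outside $T$ in all possible ways, and divide by $L!$. Open the $a$-th line, labelling the slot met first by $\ell_a$ and the other by $\bar\ell_a$. This is a bijection between:

- $L$-loop patterns with a spanning tree and a numbering of the lines outside it;
- tree patterns with legs $p_1,\dots,p_k,\ell_1,\bar\ell_1,\dots,\ell_L,\bar\ell_L$, in which each $\ell_a$ precedes $\bar\ell_a$ in the tour and lies on a different vertex.

The inverse map joins $\ell_a$ to $\bar\ell_a$. The vertex factors and $M_T$ are the same on both sides, and (2.4) supplies the plane waves and measures of the new legs. Grouping the tree patterns by their tours proves (5.1).

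In the matrix theory each vertex also carries a trace of generators in slot order. Along a line of $T$ we use

$$
\sum_c\mathrm{Tr}(XT^c)\,\mathrm{Tr}(T^cY)=\mathrm{Tr}(XY)\,.
$$

This is again step 2 of the tour, so the colour factor of a tree pattern is a single trace in tour order. The same bijection then gives the finite-$N_c$ statement of Section 5.2.

Summing over the colour of a forward pair either splits a trace in two or joins two traces. We obtain $L+1$ traces exactly when no two pairs cross. The structure $N_c^L\,\mathrm{Tr}(T^{a_1}\cdots T^{a_k})$ further requires $L$ of them to be empty. Since no pair encloses $p_1$, no pair may enclose any external leg. The surviving orderings are those of (5.3), and the $L!$ numberings of the pairs cancel the prefactor.

## B Summing the cuts of a self-energy chain

Let $G_0$ be the connected graph that remains when the chain of Section 6 is deleted, and place the root in $G_0$. Write $m_j$ for the mass of $e_j$.

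A spanning tree omitting $e_j$ consists of a spanning tree $T_0$ of $G_0$, the lines $e_i$ with $i\neq j$, and a spanning tree of each $\Sigma_i$. The two parts of the chain hang from $u$ and from $v$. The tour therefore directs $e_j$ as it would direct a single line joining $u$ and $v$. This direction, and those of the lines of $G_0\setminus T_0$, depend only on $T_0$.

Fix $T_0$ and $j$. Let $G'$ consist of $T_0$ and the whole chain except $e_j$. By (4.1), the sum over spanning trees of the $\Sigma_i$ reconstructs $M_{G'}$. We evaluate $M_{G'}$ with the partition formula (2.2), at fixed momentum $\ell$ on $e_j$, where $\ell^2=m_j^2$.

Consider the part of the chain hanging from $u$. Let $B$ be the set of its vertices lying in blocks to the left of the block of $u$, and suppose that $B$ is not empty. Every line of $G'$ leaving $B$ is then a Wightman function with its left end in $B$. These lines carry on-shell momenta with energies of the same sign. By momentum conservation their sum is $0$ or $\pm\ell$.

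The sum cannot vanish. It cannot equal $\pm\ell$ for a single line, because the masses are distinct. Nor can it do so for two or more lines, because their invariant mass exceeds $m_j$. Such partitions therefore contribute zero. The same argument applies to blocks on the right, and to the part hanging from $v$.

In the surviving partitions each hanging part lies in the block of the vertex to which it is attached, so all its lines are Feynman propagators. These partitions correspond one to one to the ordered partitions of the vertices of $T_0$, with the same weights in (2.2). They sum to $M_{T_0}$, multiplied by

$$
\delta_+(\ell^2-m_j^2)\prod_{i=1}^s\big[-i\Sigma_i(m_j^2)\big]\prod_{i\neq j}\frac{i}{m_j^2-m_i^2}\,.
$$

Summing over $j$ gives

$$
\sum_{j=0}^s\frac{F(m_j^2)}{\prod_{i\neq j}(m_j^2-m_i^2)}\,,\qquad F(\mu^2)=\delta_+(\ell^2-\mu^2)\prod_{i=1}^s\Sigma_i(\mu^2)\,.
$$

This is the $s$-th divided difference of $F$. Below the two-particle threshold the $\Sigma_i$ are analytic in $\mu^2$ and in their internal masses. As a distribution in $\ell$, $F$ is therefore smooth near $\mu^2=m^2$. The divided difference tends to $F^{(s)}(m^2)/s!$ as the masses coincide, which is (6.1).
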